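\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spn}{sp}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\hA}{\widehat A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the Koszul property of algebras associated to directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip
We compute the homology of the algebra $A(\Gamma)$ of an arbitrary finite
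layered graph and determine when this algebra is Koszul. If $\Gamma$ has a
unique minimal vertex, then $A(\Gamma)$ is Koszul if and only if the intervals
of $\Gamma$ are Cohen--Macaulay. In general the answer involves the fundamental
group of the order complex, and the Cohen--Macaulay condition is neither
necessary nor sufficient.

\setcounter{section}{-1}
\section{Introduction}

In \cite{GRSW} Gelfand, Retakh, Serconek and Wilson attached a graded algebra
$A(\Gamma)$ to a layered graph $\Gamma$. The graph of subsets of an $n$-element
set gives the algebra $Q_n$ of \cite{GRW}, whose Koszulity was established in
\cite{SW,Pi}.

The main theorem of \cite{RSW1} asserts that $A(\Gamma)$ is Koszul whenever
$\Gamma$ is uniform and has a unique minimal vertex. This is false in that
generality and was retracted; see \cite{CPS,RSW3}. Later work concentrated on the
associated graded algebra $\gr A(\Gamma)$, whose Koszulity implies that of
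$A(\Gamma)$. The strongest result is due to Shelton \cite{Sh}, following
Kloefkorn and Shelton \cite{KS}. For graphs with a unique minimal vertex he
computed the homology of $\gr A(\Gamma)$ and proved that $\gr A(\Gamma)$ is
Koszul exactly when $\Gamma$ is Cohen--Macaulay. He also showed that the homology
of $A(\Gamma)$ can be strictly smaller. Thus his theorem neither computes that
homology nor gives a necessary condition for $A(\Gamma)$ to be Koszul.

In this paper we treat $A(\Gamma)$ itself. Let $\Delta$ be the order complex of
$\Gamma$, and let $\Delta_j$ consist of the chains whose ends are at most $j$
layers apart. When $\Gamma$ has a unique minimal vertex we prove that
$$\Ext^{p,k}_{A(\Gamma)}(F,F)\cong H^p(\Delta,\Delta_{k-1})\qquad(k\ge1),$$
with the cup product as multiplication (Theorem \ref{ext}). We deduce that
$A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen--Macaulay, and hence if
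and only if $\gr A(\Gamma)$ is Koszul (Corollary \ref{unique}).

We also remove the hypothesis on minimal vertices. For every finite layered graph
we obtain the groups $\Tor^{A(\Gamma)}_{p,k}(F,F)$ (Theorem \ref{tor}), the
Hilbert series (Corollary \ref{hilb}), and a necessary and sufficient condition
for Koszulity (Theorem \ref{main}). The condition compares the complexes
$\Delta_j$ with a truncated bar complex of $\pi_1(\Delta)$. It reduces to the
Cohen--Macaulay condition whenever the ring $H^*(\Delta)$ is Koszul
(Theorem \ref{koszulH}). The examples of Section 6 show that it does not do so in
general.

Several ingredients come from earlier work. The basis of Section 2 extends those
of \cite{GRSW,RW}, and our weights are a variant of the filtration used there.
The leading part of the complex $K$ of Section 3 is essentially Shelton's complex
for $\gr A(\Gamma)$, and the complex $Q$ is a resolution of Anick's type
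\cite{An}. The complexes $\Delta_j$ also occur in magnitude homology; see
\cite{Ki}.

\section{The algebra $A(\Gamma)$ as a free factor of $\hA$}

Fix a field $F$. All homology has coefficients in $F$, and all graded algebras are
connected. We write $[Y]_k$ for the coefficient of $t^k$ in a series $Y$. For a
graded algebra $\Lambda$, let $U(\Lambda)$ be the group of series
$1+\sum_{k\ge1}\lambda_kt^k$ with $\lambda_k\in\Lambda_k$.

Let $\Gamma=(V,E)$ be a finite {\bf layered graph}: each vertex $v$ has a level
$|v|\ge0$, and each edge lowers the level by one. Write $v>w$ if there is a
nonempty directed path from $v$ to $w$, and put $d(v,w)=|v|-|w|$.

\begin{definition}[\cite{GRSW}]
$A(\Gamma)$ is generated by the edges, taken in degree one, subject to the
identities
$$(1-te_1)\cdots(1-te_n)=(1-tf_1)\cdots(1-tf_n)$$
for all paths $(e_1,\dots,e_n)$ and $(f_1,\dots,f_n)$ with the same ends.
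\end{definition}

Put $A=A(\Gamma)$. The algebra of a disjoint union is the free product of the
algebras of its components. Homology of a free product is additive in positive
degrees, so we assume from now on that $\Gamma$ is connected.

Let $X_{vw}$ be the above product along any path from $v$ to $w$. Then graded
homomorphisms $A\to\Lambda$ correspond to families $X_{vw}\in U(\Lambda)$,
$v>w$, such that
\begin{equation}\label{pres}
\deg_tX_{vw}\le d(v,w),\qquad X_{uv}X_{vw}=X_{uw}\quad(u>v>w).
\end{equation}

The {\bf order complex} $\Delta$ has the chains $\sigma=(v_0>\dots>v_p)$ as its
$p$-simplices. Let $\partial_i\sigma$ be the face omitting $v_i$, and put
$\spn\sigma=d(v_0,v_p)$. For $j\ge0$, let $\Delta_j$ be the subcomplex of chains
with $\spn\sigma\le j$.

Choose a spanning tree in the $1$-skeleton of $\Delta$. The group
$G=\pi_1(\Delta)$ is generated by elements $g_{vw}$, $v>w$, with relations
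$g_{uv}g_{vw}=g_{uw}$, and $g_{vw}=1$ for the edges of the tree. Let $I$ be the
augmentation ideal of $FG$ and let $\gr FG=\bigoplus_n I^n/I^{n+1}$. Choose a set
$\mathcal B\subset I$ and a function $\nu:\mathcal B\to\{1,2,\dots\}$ such that
the elements with $\nu(b)=n$ lie in $I^n$ and give a basis of the
finite-dimensional space $I^n/I^{n+1}$.

Let $\Phi_0$ be the free algebra on letters $b_k$ of degree $k$, where
$b\in\mathcal B$ and $k\ge\nu(b)$. Define a linear map $\rho:FG\to\Phi_0[[t]]$
as follows. Put $\rho(1)=1$. For $a\in I$ and $k\ge0$ put
$$[\rho(a)]_k=\sum_{\nu(b)\le k}c_bb_k,\qquad\text{where }\
a\equiv\sum_{\nu(b)\le k}c_bb\pmod{I^{k+1}}.$$
Set $S(a,a')=\rho(a)\rho(a')-\rho(aa')$ and
$$s_{b,b',k}=[S(b,b')]_k\qquad(b,b'\in\mathcal B,\ k\ge\nu(b)+\nu(b')).$$
Since $\rho(I^n)$ is divisible by $t^n$, every $[S(a,a')]_k$ with $a,a'\in FG$ is
a linear combination of the $s_{b,b',k}$.

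\begin{definition}
$J$ is the quotient of $\Phi_0$ by the ideal generated by all $s_{b,b',k}$.
\end{definition}

Thus $\rho$ gives a homomorphism $G\to U(J)$. The linear extension of any
homomorphism $G\to U(\Lambda)$ sends $I^n$ into $t^n\Lambda[[t]]$. Hence graded
homomorphisms $J\to\Lambda$ correspond to group homomorphisms $G\to U(\Lambda)$.

Let $\Phi$ be obtained from $\Phi_0$ by adjoining free letters $y_{v,k}$ of
degree $k$, for $v\in V$ and $k\ge1$. Put
$$y_{v,0}=1,\qquad P_v=\sum_{k\ge0}y_{v,k}t^k,\qquad\rho_{vw}=\rho(g_{vw}).$$
For $v>w$ there is a unique polynomial
$X_{vw}=\sum_{j=0}^{d(v,w)}x_{vw,j}t^j\in\Phi[t]$ such that
$$R_{vw}=X_{vw}P_w-P_v\rho_{vw}$$
is divisible by $t^{d(v,w)+1}$. Put $r_{vw,k}=[R_{vw}]_k$, so that $r_{vw,k}=0$
for $k\le d(v,w)$.

\begin{definition}
$\hA$ is the quotient of $\Phi$ by the ideal generated by all $s_{b,b',k}$ and
all $r_{vw,k}$.
\end{definition}

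\begin{proposition}\label{free}
$\hA$ is the free product of $A$ and a free algebra with one generator in each
positive degree. The two meanings of $X_{vw}$ agree under this identification.
\end{proposition}

\begin{proof}
A homomorphism $\hA\to\Lambda$ consists of a homomorphism $\rho:G\to U(\Lambda)$
and elements $P_v\in U(\Lambda)$ such that each
$X_{vw}=P_v\rho(g_{vw})P_w^{-1}$ has degree at most $d(v,w)$. These $X_{vw}$
satisfy \eqref{pres}.

Conversely, fix a vertex $o$, and take a family satisfying \eqref{pres} and any
$P_o\in U(\Lambda)$. The equations $P_v=X_{vw}P_w$ for the edges of the tree
determine all $P_v$. Then $g_{vw}\mapsto P_v^{-1}X_{vw}P_w$ defines a
homomorphism $G\to U(\Lambda)$. The two constructions are mutually inverse and
natural in $\Lambda$.
\end{proof}

\section{A basis of $\hA$}

Give $y_{v,k}$ the {\bf weight} $\omega(v,k)=2^{|v|}-2^{|v|-k}$, and give $b_k$
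weight $0$. The weight of a word is the sum of the weights of its letters. The
function $\omega(v,k)$ is strictly increasing in $k$. If $v>w$,
$0\le i\le d(v,w)$ and $j\ge1$, then
\begin{equation}\label{wt}
\omega(v,i)+\omega(w,j)\le\omega(v,i+j),\quad
\text{with equality if and only if } i=d(v,w).
\end{equation}

For words $m,m'$ of the same degree, write $m\prec m'$ in each of the following
cases:
\begin{itemize}
\item $m$ has smaller weight;
\item the weights agree and $m$ is shorter;
\item the weights and lengths agree, and the sequence of degrees of the letters
of $m$ is lexicographically \emph{larger} than that of $m'$.
\end{itemize}
This partial order is compatible with multiplication, and there are finitely many
words of each degree.

\begin{definition}
The words $b_{\nu(b)}b'_l$, and the words $y_{v,d(v,w)}y_{w,l}$ with $v>w$ and
$l\ge1$, are {\bf reducible}. A word is {\bf normal} if it has no reducible
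subword.
\end{definition}

\begin{lemma}\label{lead}
Let $v>w$ and $d=d(v,w)$. Modulo words of weight less than $\omega(v,k)$,
$$x_{vw,k}\equiv y_{v,k}\quad(k\le d),\qquad
r_{vw,k}\equiv y_{v,d}\,y_{w,k-d}-y_{v,k}\quad(k>d).$$
\end{lemma}

\begin{proof}
We have
$$[R_{vw}]_k=\sum_{i=0}^{\min(k,d)}x_{vw,i}\,y_{w,k-i}
-\sum_{i=0}^ky_{v,i}[\rho_{vw}]_{k-i}.$$
By \eqref{wt} and induction on $k$, only the last term of each sum can contain
words of weight at least $\omega(v,k)$.
\end{proof}

Consequently the leading word of $r_{vw,k}$ is $y_{v,d}y_{w,k-d}$. The leading
word of $s_{b,b',k}$ is $b_{\nu(b)}b'_{k-\nu(b)}$. So each reducible word is the
leading word, with coefficient $1$, of exactly one defining relation. In $\hA$,
every word that is not normal is therefore a linear combination of smaller normal
words.

\begin{proposition}\label{basis}
The normal words form a basis of $\hA$. Those in the letters $b_k$ form a basis
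of $J$.
\end{proposition}

\begin{proof}
We use Bergman's diamond lemma \cite[Theorem 1.2]{Be}. Suppose that two leading
words overlap in a word $m$. It suffices to show that the difference of the two
reductions of $m$ is a combination of products $m_1rm_2$, where $r$ is a defining
relation and the leading word of the product is $\prec m$. There are two kinds of
overlaps.

First let $m=b_{\nu}b'_{\nu'}b''_l$, where $\nu=\nu(b)$ and $\nu'=\nu(b')$. Take
the coefficient of $t^{\nu+\nu'+l}$ in the identity
$$S(b,b')\rho(b'')-\rho(b)S(b',b'')=S(b,b'b'')-S(bb',b'').$$
On the right we get a combination of relations whose leading words have length
two. On the left we get $s_{b,b',\nu+\nu'}b''_l-b_\nu s_{b',b'',\nu'+l}$,
together with products whose leading words have lexicographically larger degree
sequences than $m$. This resolves the overlap, already in $\Phi_0$, and proves
the statement about $J$.

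Now let $m=y_{u,\alpha}y_{v,\beta}y_{w,l}$, where $u>v>w$, $\alpha=d(u,v)$ and
$\beta=d(v,w)$. The polynomial $Y=X_{uv}X_{vw}-X_{uw}$ has degree at most
$\alpha+\beta$ and no constant term. In $\Phi[[t]]$ we have
$$YP_w=X_{uv}R_{vw}+R_{uv}\rho_{vw}-R_{uw}+P_uS(g_{uv},g_{vw}).$$
Let $\mathcal I_k$ be the span of the products $m_1rm_2$ of degree $k$ whose
leading word has weight less than $\omega(u,k)$. Taking the coefficient of $t^k$
and using \eqref{wt} and Lemma \ref{lead}, we get
\begin{equation}\label{cong}
\sum_{j=1}^{\min(k,\alpha+\beta)}[Y]_j\,y_{w,k-j}\equiv
y_{u,\alpha}r_{vw,k-\alpha}+r_{uv,k}-r_{uw,k}\pmod{\mathcal I_k}.
\end{equation}

Suppose that $j<\min(k,\alpha+\beta)$ and $[Y]_j\in r_{uv,j}+\mathcal I_j$. Then
\eqref{wt}, applied to $u>w$, gives $[Y]_jy_{w,k-j}\in\mathcal I_k$. For
$k\le\alpha+\beta$ the right side of \eqref{cong} is just $r_{uv,k}$. By
induction, therefore, $[Y]_k\in r_{uv,k}+\mathcal I_k$ for all
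$k\le\alpha+\beta$. For $k=\alpha+\beta+l$, congruence \eqref{cong} now becomes
$$r_{uv,\alpha+\beta}\,y_{w,l}-y_{u,\alpha}\,r_{vw,\beta+l}
\equiv r_{uv,k}-r_{uw,k}\pmod{\mathcal I_k}.$$
The word $m$ has weight $\omega(u,k)$. The leading words of $r_{uv,k}$ and
$r_{uw,k}$ have the same weight and are shorter. This resolves the overlap.
\end{proof}

\begin{corollary}\label{overJ}
$\hA$ is a free right $J$-module. The normal words ending in a letter $y_{v,k}$
give a basis of $\hA_+/\hA J_+$.
\end{corollary}

\begin{proof}
No reducible word contains both kinds of letters. Hence $1$ and the normal words
ending in a letter $y_{v,k}$ form a basis of $\hA$ over $J$.
\end{proof}

\section{A resolution of the trivial module}

Let $B$ be the bar complex of $G$. Thus $B_p=I^{\otimes p}$ and
$$\partial[a_1|\dots|a_p]=\sum_{i=1}^{p-1}(-1)^i[a_1|\dots|a_ia_{i+1}|\dots|a_p].$$
Let $\mathcal F^nB$ be the subcomplex spanned by the spaces
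$I^{n_1}\otimes\dots\otimes I^{n_p}$ with all $n_i\ge1$ and $\sum n_i\ge n$.

\begin{definition}
$B^{(k)}=B/\mathcal F^{k+1}B$, and $H^{(k)}_p(G)=H_p(B^{(k)})$.
\end{definition}

The space $B^{(k)}_p$ has as a basis the elements $[b^1|\dots|b^p]$ with
$b^i\in\mathcal B$ and $\sum\nu(b^i)\le k$. The complex
$\mathcal F^nB/\mathcal F^{n+1}B$ is the degree $n$ part of the bar complex of
$\gr FG$. The classifying map of $\Delta$ induces the chain map
$$\kappa:C(\Delta)\to B,\qquad
(v_0>\dots>v_p)\mapsto[g_{v_0v_1}-1|\dots|g_{v_{p-1}v_p}-1].$$

\begin{lemma}\label{low}
For $k\ge1$ the map $H_p(\Delta)\to H^{(k)}_p(G)$ is bijective for $p\le1$ and
surjective for $p=2$.
\end{lemma}

\begin{proof}
The map $H_p(\Delta)\to H_p(G)$ has these properties. So does
$H_p(G)\to H_p^{(k)}(G)$. Indeed, $\mathcal F^{k+1}B_0=0$, and
$H_1(\mathcal F^{k+1}B)=I^{k+1}/I\cdot I^k=0$.
\end{proof}

Put $Q_0=J$ and $Q_p=J\otimes\bigoplus_{k\ge1}B_p^{(k)}$ for $p\ge1$, with
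$B^{(k)}_p$ in degree $k$. For $\gamma\in B_p$, $p\ge1$, let $\gamma^{(k)}$ be
its class in $B_p^{(k)}$, and put $\la\gamma\ra=\sum_{k\ge1}\gamma^{(k)}t^k$. For
the generator $[\ ]$ of $B_0$ put $\la[\ ]\ra=1$. Define a $J$-linear map
$\delta$ by comparing coefficients in
$$\delta\la[a_1|\dots|a_p]\ra=\rho(a_1)\la[a_2|\dots|a_p]\ra
+\la\partial[a_1|\dots|a_p]\ra.$$
This is well defined, since $t^n$ divides $\rho(I^n)$ and $\la\mathcal F^nB\ra$.
We have $\delta^2=0$ because $\rho$ is multiplicative over $J$.

\begin{lemma}\label{Q}
$Q$ is a free resolution of $F$ over $J$. In particular,
$\Tor^J_{p,k}(F,F)=H^{(k)}_p(G)$ for $p,k\ge1$.
\end{lemma}

\begin{proof}
Encode the generator $[b^1|\dots|b^p]^{(k)}$ by the word
$$c=b^1_{\nu(b^1)}\cdots b^{p-1}_{\nu(b^{p-1})}\,b^p_l$$
of degree $k$. Then $Q_p$ has a basis of pairs $(m,c)$ of words in the letters of
$\Phi_0$. Here $m$ is normal, $c=c_1\cdots c_p$ has length $p$, and each subword
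$c_ic_{i+1}$ is reducible.

Filter $Q$ by the weight, length and degree sequence of $mc$, ordered as in
Section 2. The terms of $\delta(m,c)$ that come from $\partial$ have shorter
words. For $p\ge2$, the terms that come from $b^1_i$ with $i>\nu(b^1)$ have
smaller words. So the associated graded differential sends $(m,c)$ to
$(mc_1,c_2\cdots c_p)$ if $mc_1$ is normal, and to $0$ otherwise.

This complex splits according to the word $mc$. A nonempty word that has such a
factorization has exactly two, and the differential maps one to the other. Only
the empty word contributes homology. The filtration is finite in each degree, so
the lemma follows.
\end{proof}

Let $L_p$ be the free left $\hA$-module on symbols $\sigma^{(k)}$ of degree
$k\ge1$, where $\sigma$ runs over the $p$-simplices of $\Delta$. Put
$\la\sigma\ra=\sum_{k\ge1}\sigma^{(k)}t^k$, and for $p\ge1$ define
\begin{equation}\label{dL}
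\delta\la\sigma\ra=X_{v_0v_1}\la\partial_0\sigma\ra
+\sum_{i=1}^p(-1)^i\la\partial_i\sigma\ra.
\end{equation}
The identity $X_{uv}X_{vw}=X_{uw}$ gives $\delta^2=0$. Since
$\deg X_{v_0v_1}\le\spn\sigma-\spn\partial_0\sigma$, the symbols $\sigma^{(k)}$
with $k>\spn\sigma$ generate a subcomplex $K\subset L$. Define an $\hA$-linear
map
$$\phi:K\to\hA\otimes_JQ,\qquad
\phi(\sigma^{(k)})=[P_{v_0}\la\kappa\sigma\ra]_k.$$
On a vertex this reads $\phi(v^{(k)})=y_{v,k}$.

\begin{lemma}
$\phi$ is a chain map.
\end{lemma}

\begin{proof}
Let $\sigma$ have dimension $p\ge1$. Using $\partial\kappa=\kappa\partial$ and
$P_{v_0}\rho_{v_0v_1}=X_{v_0v_1}P_{v_1}$, we find
$$\delta\bigl(P_{v_0}\la\kappa\sigma\ra\bigr)
=X_{v_0v_1}P_{v_1}\la\kappa\partial_0\sigma\ra
+\sum_{i=1}^p(-1)^iP_{v_0}\la\kappa\partial_i\sigma\ra.$$
For $p\ge2$ this corresponds term by term to \eqref{dL}. For $\sigma=(v>w)$ it
gives $\delta\phi(\sigma^{(k)})=[X_{vw}P_w-P_v]_k$, whereas
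$\phi\delta(\sigma^{(k)})=[X_{vw}(P_w-1)-(P_v-1)]_k$. These agree because
$k>d(v,w)$.
\end{proof}

\begin{lemma}\label{K}
With the augmentation $v^{(k)}\mapsto y_{v,k}$, the complex $K$ is a free
resolution of $\hA_+/\hA J_+$.
\end{lemma}

\begin{proof}
For a normal word $m$ and $j\ge1$, define
$$m*y_{v,j}=\begin{cases}
m'y_{u,i+j}&\text{if } m=m'y_{u,i} \text{ with } u>v \text{ and } i=d(u,v),\\
my_{v,j}&\text{otherwise.}\end{cases}$$
This word is normal, because the reducibility of a pair does not depend on the
degree of its second letter. By Lemma \ref{lead} it equals $my_{v,j}$ in $\hA$,
modulo normal words of smaller weight.

The space $K_p$ has a basis of elements $m\sigma^{(k)}$ with $m$ normal and
$k>\spn\sigma$. Give such an element the weight of $my_{v_0,k}$, and filter the
augmented complex by weight. By \eqref{wt} and Lemma \ref{lead}, the associated
graded differential is
$$m\sigma^{(k)}\mapsto(m*y_{v_0,\alpha})(\partial_0\sigma)^{(k-\alpha)}
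+\sum_{i=1}^p(-1)^im(\partial_i\sigma)^{(k)},\qquad\alpha=d(v_0,v_1).$$
The associated graded augmentation is $mv^{(k)}\mapsto m*y_{v,k}$. These maps
preserve the word $m*y_{v_0,k}$. So the graded complex splits into summands
indexed by the basis of $\hA_+/\hA J_+$ in Corollary \ref{overJ}.

Fix such a word $m'y_{u,n}$. We have $m*y_{v_0,k}=m'y_{u,n}$ exactly when
$$v_0\le u,\qquad m=m'y_{u,i},\qquad k=n-i,\qquad\text{where } i=d(u,v_0).$$
The condition $k>\spn\sigma$ then says that $d(u,v_p)<n$. So the summand has one
basis element for each chain in the poset
$$\{w\le u\mid d(u,w)<n\},$$
the empty chain corresponding to $m'y_{u,n}$. The differential is the simplicial
boundary. This poset has a largest element, so its augmented chain complex is
exact.
\end{proof}

\begin{proposition}\label{cone}
The mapping cone of $\phi$ is a free resolution of $F$ over $\hA$.
\end{proposition}

\begin{proof}
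By Corollary \ref{overJ} and Lemma \ref{Q}, the complex $\hA\otimes_JQ$ resolves
$\hA/\hA J_+$. By Lemma \ref{K}, $\phi$ is a map of resolutions lying over the
inclusion $\hA_+/\hA J_+\to\hA/\hA J_+$. The cokernel of this inclusion is $F$.
\end{proof}

\section{The homology of $A(\Gamma)$}

We abbreviate $\Tor^A_{p,k}(F,F)$ to $\Tor^A_{p,k}$, where $p$ is the homological
degree. Let $\kappa_k:C(\Delta_{k-1})\to B^{(k)}$ be the map induced by $\kappa$.

\begin{theorem}\label{tor}
Let $\Gamma$ be a finite connected layered graph. For $k\ge1$ and all $p$,
$$\Tor^A_{p,k}\cong H_p(\Cone\kappa_k).$$
Thus there is a long exact sequence
$$\cdots\to H_p(\Delta_{k-1})\to H^{(k)}_p(G)\to\Tor^A_{p,k}
\to H_{p-1}(\Delta_{k-1})\to H^{(k)}_{p-1}(G)\to\cdots.$$
If $H_1(\Delta)=0$, then $\Tor^A_{p,k}\cong\widetilde H_{p-1}(\Delta_{k-1})$.
\end{theorem}

\begin{proof}
Apply $F\otimes_{\hA}-$ to the resolution of Proposition \ref{cone} and take the
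part of degree $k$. The series $X_{vw}$ and $P_v$ become $1$, and $\rho(I)$
becomes $0$. The result is $\Cone\kappa_k$ with its term $B_0^{(k)}=F$ deleted.

Restoring that term leaves $H_p$ unchanged for $p\ne1$ and lowers $\dim H_1$ by
one, since $C_0(\Delta_{k-1})\to F$ is onto. By Proposition \ref{free}, passing
from $\Tor^{\hA}_{p,k}$ to $\Tor^A_{p,k}$ has exactly the same effect.

If $H_1(\Delta)=0$, then $I=I^2$. In this case $J=F$, and $B^{(k)}$ is $F$ in
homological degree zero.
\end{proof}

\begin{corollary}\label{hilb}
Let $h_G(t)$ be the Hilbert series of $\gr FG$, and put
$M(t)=\sum_{\sigma}(-1)^{\dim\sigma}t^{\spn\sigma}$, summed over the nonempty
chains. The Hilbert series of $A(\Gamma)$ is
$$h_A(t)=\frac{1-t}{h_G(t)^{-1}-tM(t)}.$$
\end{corollary}

\begin{proof}
Taking Euler characteristics in Theorem \ref{tor} gives
$$h_A^{-1}=\sum_{k\ge0}\chi(B^{(k)})t^k-\sum_{k\ge1}\chi(\Delta_{k-1})t^k.$$
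The two sums are $h_G^{-1}/(1-t)$ and $tM/(1-t)$.
\end{proof}

For a graph with a unique minimal vertex $h_G=1$, and we recover the formula of
\cite{RSW2}.

If a chain has $\spn\sigma<k+l$ and is cut at one of its vertices, then the front
part lies in $\Delta_{k-1}$ or the back part lies in $\Delta_{l-1}$. So the
Alexander--Whitney cup product gives maps
$$H^p(\Delta,\Delta_{k-1})\otimes H^q(\Delta,\Delta_{l-1})
\to H^{p+q}(\Delta,\Delta_{k+l-1}).$$

\begin{theorem}\label{ext}
Suppose that $\widetilde H_*(\Delta)=0$, as is the case when $\Gamma$ has a
unique minimal vertex. Then there is an isomorphism of bigraded algebras
$$\Ext_A(F,F)\cong F\oplus\bigoplus_{k\ge1}H^*(\Delta,\Delta_{k-1}).$$
\end{theorem}

\begin{proof}
Let $C=F\oplus\bigoplus_{k\ge1}C(\Delta,\Delta_{k-1})$ be the differential graded
coalgebra dual to this product. Its basis consists of $1$ and the $\sigma^{(k)}$
with $1\le k\le\spn\sigma$. By \eqref{pres}, the map
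$\tau:(v>w)^{(k)}\mapsto x_{vw,k}$ is a twisting cochain from $C$ to $A$.

Let $D=A\otimes_\tau C$. The sequence $D_2\to D_1\to A\to F\to0$ is the standard
exact sequence attached to the presentation \eqref{pres}. Moreover
$\hA\otimes_AD_{\ge1}=L/K$.

Since $J=F$, we have $X_{vw}=P_vP_w^{-1}$. Use the coefficients of the series
$P_{v_0}^{-1}\la\sigma\ra$ as a new basis of $L$. Then \eqref{dL} becomes the
ordinary boundary, so $H_p(L)=0$ for $p\ge1$. Together with Lemma \ref{K} this
gives $H_p(L/K)=0$ for $p\ge2$. By Proposition \ref{free}, $\hA$ is a free right
$A$-module. Hence $D$ is a resolution of $F$.

For connected weight-graded $C$ and $A$, acyclicity of the twisted tensor product
implies that the coalgebra map from $C$ to the bar construction of $A$ is a
quasi-isomorphism \cite[Section 2.3]{LV}. Dualizing gives the result.
\end{proof}

The arguments so far use $A$ only through \eqref{pres}. They therefore apply also
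to the generalized layered graphs of \cite{RW}, in which an edge may cross
several layers.

\section{Koszulity of $A(\Gamma)$}

The algebra $A$ is {\bf Koszul} if $\Tor^A_{p,k}=0$ for $p\ne k$. The vanishing
for $p>k$ is automatic. So the long exact sequence of Theorem \ref{tor} gives:

\begin{theorem}\label{main}
Let $\Gamma$ be a finite connected layered graph. Then $A(\Gamma)$ is Koszul if
and only if, for every $k\ge1$, the map
$$H_p(\Delta_{k-1})\to H^{(k)}_p(G)$$
is bijective for $p\le k-2$ and surjective for $p=k-1$.
\end{theorem}

We now make this condition more explicit. For $v>w$, let $\Delta(w,v)$ be the
order complex of the open interval between $w$ and $v$.

\begin{definition}
$\Gamma$ is {\bf Cohen--Macaulay} (over $F$) if $\widetilde H_i(\Delta(w,v))=0$
for all $v>w$ and all $i<d(v,w)-2$.
\end{definition}

As in \cite{Sh}, this is a condition on intervals only. The following lemma is
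analogous to the combinatorial step in \cite[Section 4]{Sh}.

\begin{lemma}\label{CM}
$\Gamma$ is Cohen--Macaulay if and only if $H_p(\Delta,\Delta_j)=0$ whenever
$p\le j$.
\end{lemma}

\begin{proof}
Sorting chains by their ends gives, for $j\ge1$,
$$H_p(\Delta_j,\Delta_{j-1})=
\bigoplus_{v>w,\ d(v,w)=j}\widetilde H_{p-2}(\Delta(w,v)).$$
So $\Gamma$ is Cohen--Macaulay exactly when these groups vanish for $p<j$. If
they do, the filtration $\Delta_j\subset\Delta_{j+1}\subset\cdots$ gives
$H_p(\Delta,\Delta_j)=0$ for $p\le j$. The converse follows from the exact
sequence
$$H_{p+1}(\Delta,\Delta_j)\to H_p(\Delta_j,\Delta_{j-1})
\to H_p(\Delta,\Delta_{j-1}).\qedhere$$
\end{proof}

\begin{theorem}\label{H1}
Suppose that $H_1(\Delta)=0$. Then:

{\rm(a)} $A(\Gamma)$ is quadratic if and only if $H_1(\Delta_2)=0$.

{\rm(b)} $A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen--Macaulay and
$\widetilde H_*(\Delta)=0$.
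\end{theorem}

\begin{proof}
By Theorem \ref{tor}, $\Tor^A_{p,k}\cong\widetilde H_{p-1}(\Delta_{k-1})$. For
$j\ge2$ we have $H_1(\Delta_j,\Delta_{j-1})=0$, because the open intervals
involved are nonempty. So $H_1(\Delta_2)$ maps onto $H_1(\Delta_j)$ for all
$j\ge2$. This proves (a).

If $A$ is Koszul, taking $k$ large gives $\widetilde H_*(\Delta)=0$. Whenever
$\widetilde H_*(\Delta)=0$ we have $\Tor^A_{p,k}\cong H_p(\Delta,\Delta_{k-1})$.
Now (b) follows from Lemma \ref{CM}.
\end{proof}

\begin{corollary}\label{unique}
For a finite layered graph with a unique minimal vertex, the following are
equivalent:

{\rm(a)} $A(\Gamma)$ is Koszul;

{\rm(b)} $\Gamma$ is Cohen--Macaulay;

{\rm(c)} the algebra $\gr A(\Gamma)$ of \cite{RSW1} is Koszul.
\end{corollary}

\begin{proof}
Here $\Delta$ is a cone, so (a) and (b) are equivalent by Theorem \ref{H1}. The
equivalence of (b) and (c) is \cite[Theorem 1.2]{Sh}.
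\end{proof}

We return to arbitrary $G$. Let $N_k$ be the cone of the map
$C(\Delta)\to B^{(k)}$. It contains $\Cone\kappa_k$, so there is an exact
sequence
\begin{equation}\label{triple}
H_{p+1}(N_k)\to H_p(\Delta,\Delta_{k-1})\to\Tor^A_{p,k}\to H_p(N_k)
\to H_{p-1}(\Delta,\Delta_{k-1}).
\end{equation}

Put $\Omega_k=(B^{(k)})^*$ and $\Omega=\bigcup_k\Omega_k$. Then $\Omega$ is the
cobar complex of the conilpotent coalgebra $\mathcal C=\bigcup_n(FG/I^n)^*$, and
$\kappa^*:\Omega\to C^*(\Delta)$ is a map of differential graded algebras. The
space $H^p(\Omega_n/\Omega_{n-1})$ is dual to $\Tor^{\gr FG}_{p,n}$.

\begin{theorem}\label{koszulH}
Suppose that the cohomology ring $H^*(\Delta)$ is Koszul for its cohomological
grading. Then $A(\Gamma)$ is Koszul if and only if $\Gamma$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
We use the main theorem of Positselski and Vishik \cite[Section 3.2]{PV}. Let $H$
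be the cohomology algebra of a conilpotent coalgebra, and let $qH$ be the
quadratic algebra defined by $H^1$ and the product $H^1\otimes H^1\to H^2$.
Suppose that $qH$ is Koszul, and that $qH\to H$ is bijective in degree $2$ and
injective in degree $3$. Then $H=qH$, and the graded coalgebra associated to the
augmentation filtration is Koszul.

Take $H=H^*(\Omega)$. By Lemma \ref{low}, the map $H\to H^*(\Delta)$ is bijective
in degree $1$ and injective in degree $2$. Since $H^*(\Delta)$ is quadratic, this
map is bijective in degree $2$, and the composite $qH\to H\to H^*(\Delta)$ is an
isomorphism. So the theorem applies. It shows that $H\cong H^*(\Delta)$, and that
$\Omega_n/\Omega_{n-1}$ has cohomology only in degree $n$.

Hence $H^p(\Omega_k)\to H^p(\Delta)$ is bijective for $p\le k$, and so
$H_p(N_k)=0$ for $p\le k$. By \eqref{triple},
$\Tor^A_{p,k}\cong H_p(\Delta,\Delta_{k-1})$ for $p<k$. Lemma \ref{CM} completes
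the proof.
\end{proof}

For Cohen--Macaulay graphs, Koszulity depends only on the homotopy type of
$\Delta$.

\begin{theorem}\label{homotopy}
If $\Gamma$ is Cohen--Macaulay, the following are equivalent:

{\rm(a)} $A(\Gamma)$ is Koszul;

{\rm(b)} for every $k\ge1$, the map $H_p(\Delta)\to H_p^{(k)}(G)$ is bijective
for $p\le k-2$ and surjective for $p=k-1$;

{\rm(c)} $H^*(\Omega)\to H^*(\Delta)$ is an isomorphism, and
$\Tor^{\gr FG}_{p,n}=0$ for $n>p+2$.
\end{theorem}

\begin{proof}
By Lemma \ref{CM} and \eqref{triple}, $\Tor^A_{p,k}\cong H_p(N_k)$ for $p<k$. So
(a) and (b) are equivalent.

Dualizing (b) and letting $k$ grow gives $H^*(\Omega)\cong H^*(\Delta)$. Given
this isomorphism, (b) says that $H^p(\Omega/\Omega_k)=0$ for $p\le k-2$. This
vanishing holds if $H^p(\Omega_n/\Omega_{n-1})=0$ for $p\le n-3$, as one sees by
filtering $\Omega/\Omega_k$. The converse follows from the exact sequence
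$$H^{p-1}(\Omega/\Omega_n)\to H^p(\Omega_n/\Omega_{n-1})
\to H^p(\Omega/\Omega_{n-1}).\qedhere$$
\end{proof}

\section{Graphs with several minimal vertices}

The following examples work over every field. Note that a graph with at most
three layers is always Cohen--Macaulay.

\begin{example}
Take three layers of two vertices each, with all edges between consecutive
layers. Then $\Delta=\Delta_2$ is a $2$-sphere. The graph is Cohen--Macaulay and
$A(\Gamma)$ is quadratic. However, $\Tor^A_{3,k}=F$ for every $k\ge3$, so
$A(\Gamma)$ is not Koszul.
\end{example}

In the free group on $f$ and $g$, put $c_1=g$ and $c_{n+1}=fc_nf^{-1}c_n^{-1}$.
For $n\ge2$ let $G_n=\la f,g\mid c_n\ra$, and let $Y_n$ be the $2$-complex of
this presentation.

\begin{lemma}\label{Gn}
Let $k\ge1$. The map $H_p(Y_n)\to H^{(k)}_p(G_n)$ is bijective, except when $p=2$
and $k<n$. In that case it is the map $F\to0$.
\end{lemma}

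\begin{proof}
By its universal property, the algebra $J$ of $G_n$ is generated by the
coefficients $f_k,g_k$ of $\bar f=\rho(f)-1$ and $\bar g=\rho(g)-1$. The
relations are the coefficients of
$$\rho(c_n)-1=(\operatorname{ad}\bar f)^{n-1}(\bar g)
+(\text{products of more than $n$ factors } \bar f,\bar g).$$
The coefficient of $t^k$ is zero for $k<n$.

Order the words of a given degree so that shorter words are larger. Order words
of equal length lexicographically, with $f_1$ the largest letter. For $k\ge n$
the coefficient of $t^k$ has leading word $f_1^{n-1}g_{k-n+1}$. These words do
not overlap or contain one another. So Anick's resolution \cite{An} has length
two. It is minimal, since the relations contain no words of length one.

By Lemma \ref{Q}, $H^{(k)}_p(G_n)=0$ for $p\ge3$. Also $H^{(k)}_2(G_n)$ is $F$
for $k\ge n$ and $0$ for $k<n$. Since $H_2(Y_n)=F$, the result follows from
Lemma \ref{low}.
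\end{proof}

\begin{example}
Let $\Gamma$ be the graph of nonempty faces of a triangulation of $Y_n$. By
Theorem \ref{homotopy}(b) and Lemma \ref{Gn}, $A(\Gamma)$ is Koszul if and only
if $n\le4$. For $n\ge3$ the cup product on $H^1(Y_n)$ is zero, so the ring
$H^*(Y_n)$ does not depend on $n$. Thus Koszulity of $A(\Gamma)$ is not
determined by the ring $H^*(\Delta)$, even among Cohen--Macaulay graphs.
\end{example}

\begin{proposition}
There is a layered graph $\Gamma$ that is not Cohen--Macaulay and for which
$A(\Gamma)$ is Koszul.
\end{proposition}

\begin{proof}
Let $T$ be the simplicial complex with triangles
$$012,\quad123,\quad234,\quad345,\quad450.$$
It is a strip with its two extreme vertices identified, and it deformation
retracts onto the circle $Z$ with edges $02$, $24$, $40$. Take a map
$Z\to S^1\vee S^1$ representing $c_4$. Triangulate its mapping cylinder, keeping
$Z$ as a subcomplex, and glue it to $T$ along $Z$. This gives a $2$-dimensional
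simplicial complex $W\simeq S^1\vee S^1$.

Let $\Gamma$ be the graph of nonempty faces of $W$, together with one more vertex
$z$ of level $3$, joined to the five triangles of $T$. The link of the vertex $0$
in $T$ is disconnected. So the open interval between that vertex and $z$ is
disconnected, and $\Gamma$ is not Cohen--Macaulay.

The complex $\Delta=\Delta_3$ is $W$ with a cone attached along $T$. Hence
$\Delta\simeq Y_4$. The complex $\Delta_2$ is $W$ with a cone attached along the
incidence graph of the edges and triangles of $T$. This graph is connected and
has $16$ vertices and $15$ edges, so it is a tree. Hence $\Delta_2\simeq W$, and
$H_1(\Delta_2)\to H_1(\Delta)$ is bijective.

We check the condition of Theorem \ref{main}, using Lemma \ref{Gn} with $n=4$.
For $k\le2$ it holds because $\Delta_1$ is connected and
$H_1(\Delta_1)\to H_1(\Delta)$ is onto. For $k=3$ it holds because
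$H_1(\Delta_2)\cong H_1^{(3)}(G_4)$ and $H^{(3)}_2(G_4)=0$. For $k\ge4$ we have
$\Delta_{k-1}=\Delta$, and all the maps are bijective. Therefore $A(\Gamma)$ is
Koszul.
\end{proof}

\end{document}
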